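\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Th}{\Theta}
\newcommand{\ue}{\underline\eta}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Reversed travelling waves in a harvesting Mean-Field Game:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Kobeissi, Mazari-Fouquer and Ruiz-Balet: if a bistable population of fish is harvested by selfish fishermen, then every small positive speed is the speed of exactly one monotone extinction front. We show that following the front is optimal for each fisherman by integrating one pointwise inequality, satisfied by an affine function truncated from below. The proof gives an explicit range of speeds, dispenses with one assumption on the non-linearity, and yields uniqueness among all measure-valued distributions of fishermen. The same argument covers the regime of small discount factors.
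\end{abstract}

\noindent\textbf{AMS classification (MSC2020):} 35C07, 35K57, 35Q89, 49N80.

\section{Introduction}

\subsection{Scope of the paper}

Harvesting can turn the advance of a species into a retreat. Kobeissi, Mazari-Fouquer and Ruiz-Balet \cite{KMR} showed that this can happen even though no harvester aims at it, which is a spatial form of the tragedy of the commons. In their model the fish obey a bistable reaction-diffusion equation and would, if left alone, invade the whole line. The fishermen play a Mean-Field Game (MFG). The main theorem of that paper, \cite[Theorem 2.2]{KMR}, states that for every discount factor and every small speed $c>0$ there is a unique monotone front along which the fish retreat at speed $c$ while all the fishermen behave optimally.

The profile of the front is found in the phase plane. The difficulty lies in the next question, which concerns a non-concave control problem:
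\begin{center}
\emph{Why can a fisherman not gain by slowing down, and letting the front move away?}
\end{center}
Our answer is as follows. The fishermen sit on a straight piece of the profile. Extend this piece to a line. As long as the profile is below the line, no change of speed is profitable, because the cost of motion is convex. Behind the fishermen, the gap between line and profile grows larger than the running cost of following the front. From there on, even saving the whole of that cost does not make up for the lost catch. Both observations are contained in inequality \eqref{Eq:Key} below.

The proofs are self-contained, apart from the stable manifold theorem for a planar saddle.

\subsection{Mathematical set-up}

\paragraph{The fish} The density $\theta$ of fish and the density $m$ of fishermen are related by
\[\partial_t\theta-\partial^2_{xx}\theta=f(\theta)-m\theta .\]
We write $F(u):=\int_0^uf$ and assume that
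\begin{equation}\tag{$\mathbf H_f$}\label{Hyp:f}
\begin{cases}
f\in\mathscr C^1([0,1])\text{ vanishes exactly at $0$, at $1$ and at some }\eta\in(0,1),\\
f'(0)<0,\quad f'(\eta)>0,\quad f'(1)<0,\quad F(1)>0.
\end{cases}
\end{equation}
Thus $f<0$ on $(0,\eta)$, $f>0$ on $(\eta,1)$, and $F<F(1)$ on $[0,1)$. The sign of $F(1)$ means that the state $1$ invades the state $0$ when $m\equiv0$ \cite{FM}. We denote by $\ue\in(0,\eta)$ the smallest zero of $f'$.

\paragraph{The fishermen} Moving with velocity $\alpha$ costs $L(\alpha)$ per unit of time, where
\begin{equation}\tag{$\mathbf H_L$}\label{Hyp:L}
L\in\mathscr C^1(\R)\text{ is strictly convex and superlinear, and }L\geq L(0)=0.
\end{equation}
Profits are discounted at a rate $\lambda>0$. Suppose that $\theta(t,x)=\Th(x-ct)$, and use the moving coordinate $s=x-ct$. A fisherman who starts from $s_0$ and chooses the control $\alpha\in L^\infty(0,\infty)$ earns
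\[
\cJ(s_0,\alpha):=\int_0^\infty e^{-\lambda t}\big(\Th(s(t))-L(\alpha(t))\big)\,dt,
\qquad s(t):=s_0+\int_0^t(\alpha-c).
\]
The value function is $\cV(s_0):=\sup_\alpha\cJ(s_0,\alpha)$. With the constant control $c$, the fisherman stays at $s_0$ and earns $\cJ(s_0,c)=(\Th(s_0)-L(c))/\lambda$.

\subsection{Reversed travelling waves: definition and a necessary condition}

\begin{definition}[{\cite[Definition 1.4]{KMR}}]
A \emph{monotone reversed MFG travelling wave} with velocity $c>0$ consists of a continuous non-decreasing function $\Th>0$, with $\Th(-\infty)=0$ and $\Th(+\infty)=1$, and of a locally finite measure $\M\geq0$, such that
\begin{equation}\label{Eq:Wave}
\Th''+c\Th'+f(\Th)=\M\Th\quad\text{in the sense of distributions on }\R
\end{equation}
and $\cV(s_0)=\cJ(s_0,c)$ for every $s_0\in\supp(\M)$.
\end{definition}

As in \cite{KMR}, the mass of $\M$ is not prescribed. We do not list $\cV$ among the unknowns, since $\Th$ determines it. Throughout the paper,
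\[p:=\lambda L'(c)>0 .\]

\begin{lemma}\label{Le:Slope}
If $(\Th,\M)$ is such a wave, then $\M$ has no atom, $\Th\in\mathscr C^1(\R)$, and $\Th'=p$ on $\supp(\M)$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Wave}, $\Th$ is the sum of a convex function and a $\mathscr C^1$ function, and
\[\Th'(s^+)-\Th'(s^-)=\Th(s)\M(\{s\})\geq0\quad\text{for all }s.\]
Let $s_0\in\supp(\M)$. The control $\alpha_h(t)=c+he^{-t}$ gives $s(t)=s_0+h(1-e^{-t})$. By dominated convergence, the one-sided derivatives of $h\mapsto\cJ(s_0,\alpha_h)$ at $0$ are
\[
\int_0^\infty e^{-\lambda t}\big((1-e^{-t})\Th'(s_0^\pm)-e^{-t}L'(c)\big)\,dt=\frac{\Th'(s_0^\pm)-p}{\lambda(\lambda+1)} .
\]
Since $h=0$ is a maximum, $\Th'(s_0^+)\leq p\leq\Th'(s_0^-)$. The three claims follow.
\end{proof}

\section{Main results}

\paragraph{Standing assumptions} We always assume \eqref{Hyp:f} and \eqref{Hyp:L}. Uniqueness is understood up to translation.

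\subsection{Existence and uniqueness for small speeds}

\begin{theorem}\label{Th:Main}
Let $\lambda>0$ and $c>0$ satisfy
\begin{equation}\label{Eq:Small}
2\lambda L'(c)+\eta c\leq\sqrt{-2F(\ue)}\qquad\text{and}\qquad 2L(c)\leq\eta-\ue .
\end{equation}
Then there is a unique monotone reversed MFG travelling wave $(\Th,\M)$ with velocity $c$. Moreover $\Th'>0$ on $\R$, and $\M$ is a bounded function whose support is a compact interval.
\end{theorem}

The left-hand sides in \eqref{Eq:Small} increase continuously from $0$ to $\infty$ with $c$. Hence \eqref{Eq:Small} reads $c\leq c_*(\lambda)$, with $c_*(\lambda)>0$. For instance, if $L(\alpha)=\alpha^2/2$, then
\[c_*(\lambda)=\min\Big(\frac{\sqrt{-2F(\ue)}}{2\lambda+\eta},\sqrt{\eta-\ue}\Big).\]

Theorem~\ref{Th:Main} contains \cite[Theorem 2.2]{KMR}. That result asserts existence and uniqueness for $0<c<\varepsilon_0(\lambda)$, for some $\varepsilon_0(\lambda)\in(0,c_0(\lambda))$, under the further assumption that
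\begin{equation}\label{Hyp:f2}
\ue\text{ is the only zero of $f'$ in }[0,\eta].
\end{equation}
Here $c_0(\lambda):=\sup\{c>0:\max\Gamma_{0,c}'\geq\lambda L'(c)\}$, and $\Gamma_{0,c}$ is the unstable trajectory defined in section~\ref{Se:Phase}. Lemma~\ref{Le:Arc} gives $c_*(\lambda)\leq c_0(\lambda)$, so any $\varepsilon_0(\lambda)\in(0,c_*(\lambda))$ will do.

\subsection{Larger speeds for small discount factors}

Our argument also gives \cite[Theorem 2.3]{KMR}, and adds uniqueness to it. Set $c_{\max}:=\sup\{c>0:L(c)<\|\Gamma_{0,c}\|_{L^\infty(\R)}\}$.

\begin{theorem}\label{Th:Discount}
Assume \eqref{Hyp:f2} and let $0<c<c_{\max}$. For every small enough $\lambda>0$, there is a unique monotone reversed MFG travelling wave with velocity $c$.
\end{theorem}

Theorem~\ref{Th:Main} is proved in sections~\ref{Se:Construction} and~\ref{Se:Proof}. Section~\ref{Se:Discount} serves only for Theorem~\ref{Th:Discount}.

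\subsection{Bibliographical references}

The closest work is \cite{KMR}, which contains the only earlier proof that we know of. All comparisons and statement numbers refer to its arXiv version. We take three ideas from it: the first variation behind Lemma~\ref{Le:Slope}, the profile made of two trajectories joined by a segment, and the comparison of the profile with the line through that segment.

The difference lies in how this line is used. In \cite[Section 5.1]{KMR}, the authors solve an auxiliary control problem with an affine reward and prove a comparison lemma between the two problems. They then reduce to controls with $0\leq\alpha<c$, cut each trajectory at two hitting times, estimate the discount between these times, and conclude from the behaviour of the profile as $c\to0$. Inequality \eqref{Eq:Key} replaces all these steps, and it holds for every control. Its nearest precursor is in \cite[Section 5.2]{KMR}, where, after the same reduction of the controls and for $\lambda\to0$, the value of the affine problem at an intermediate point is compared with a bound on the future catch. In the phase plane, we prove Theorem~\ref{Th:Main} at a fixed speed, with no study of the dependence on $c$. Uniqueness is stated in \cite{KMR}, but the proofs written there concern existence, so we give the argument in full.

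Our other tools are classical. Bounding a value function by a supersolution of the Hamilton--Jacobi--Bellman equation is the verification method of optimal control \cite[Chapter III]{BCD}. The quantity $u'+cu$ in Lemma~\ref{Le:Arc} is Li\'enard's variable.

Mean-Field Games originate in \cite{HMC,LL}. Reversing a front by steering it from one invariant manifold to another goes back at least to Bressan, Chiri and Salehi \cite{BCS}; see \cite{ALV,BT,BZ} for other problems with a single controller. The later papers \cite{AM,KMR2,LMN} on harvesting games study uniqueness and long-time behaviour on the torus or in bounded domains, rather than travelling waves.

\section{Construction of the couple $(\Th,\M)$}\label{Se:Construction}

\subsection{The phase portrait without fishermen}\label{Se:Phase}

Extend $f$ to a compactly supported $\mathscr C^1$ function on $\R$, fix $c>0$, and consider
\begin{equation}\label{Eq:Free}
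u''+cu'+f(u)=0 .
\end{equation}
In the $(u,u')$ plane, $(0,0)$ and $(1,0)$ are saddles, and the eigenvector for an eigenvalue $\mu$ is $(1,\mu)$. We use the stable manifold theorem in the following form \cite[Sections 2.7 and 2.10]{Perko}: \emph{exactly two non-constant orbits of a planar $\mathscr C^1$ vector field converge to a given saddle as $s\to+\infty$ (resp.\ $s\to-\infty$), and they do so from opposite sides, tangentially to the stable (resp.\ unstable) eigenvector.} Hence, up to translation, \eqref{Eq:Free} has
\begin{itemize}
\item a unique solution $\Gamma_0=\Gamma_{0,c}$ with $(\Gamma_0,\Gamma_0')(-\infty)=(0,0)$ and $\Gamma_0>0$ near $-\infty$;
\item a unique solution $\Gamma_1$ with $(\Gamma_1,\Gamma_1')(+\infty)=(1,0)$ and $\Gamma_1<1$ near $+\infty$.
\end{itemize}
Each has a positive derivative near the end in question. The energy $\frac12(u')^2+F(u)$ has derivative $-c(u')^2$, so
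\begin{equation}\label{Eq:Energy}
\tfrac12(\Gamma_0')^2+F(\Gamma_0)<0<F(1)<\tfrac12(\Gamma_1')^2+F(\Gamma_1)\quad\text{on }\R .
\end{equation}
In particular $F(\Gamma_0)<0$, whence $0<\Gamma_0\leq\sup\Gamma_0<1$. Let $I=(-\infty,\omega)$, with $\omega\leq+\infty$, be the largest interval of this form on which $\Gamma_0'>0$.

\begin{lemma}\label{Le:Arc}
Assume \eqref{Eq:Small}. After a translation of $\Gamma_0$, the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item\label{P1} $\Gamma_0'=p$ at exactly two points of $I$, namely $0$ and some $\sigma<0$. Moreover $\Gamma_0'>p$ on $(\sigma,0)$, and $\Gamma_0''(\sigma)>0$.
\item\label{P2} $cp+f>0$ on $[a,1]$, where $a:=\Gamma_0(0)$.
\item\label{P3} $\int_\sigma^0(\Gamma_0'-p)\geq L(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We divide $I$ into three consecutive zones.
\begin{enumerate}[label=(\roman*)]
\item \emph{Where $\Gamma_0\leq\ue$, we have $\Gamma_0''>0$.} Indeed $e^{cs}\Gamma_0''$ vanishes at $-\infty$, $f'<0$ on $[0,\ue)$, and
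\begin{equation}\label{Eq:Third}
(e^{cs}\Gamma_0'')'=-e^{cs}f'(\Gamma_0)\Gamma_0' .
\end{equation}
\item \emph{Where $\ue\leq\Gamma_0\leq\eta$, we have $\Gamma_0'\geq2p$.} Indeed $\frac12(\Gamma_0'+c\Gamma_0)^2+F(\Gamma_0)$ vanishes at $-\infty$, and its derivative $-c\Gamma_0f(\Gamma_0)$ is non-negative as long as $\Gamma_0\leq\eta$. Since $F$ decreases on $[0,\eta]$, this gives $\Gamma_0'\geq\sqrt{-2F(\ue)}-c\eta\geq2p$.
\item \emph{Where $\Gamma_0\geq\eta$, we have $\Gamma_0''\leq-c\Gamma_0'<0$}, by \eqref{Eq:Free}.
\end{enumerate}
The third zone is reached. Otherwise (i) and (ii) would keep $\Gamma_0'$ away from $0$ as $s\to\omega$, so $\omega$ would be infinite and $\Gamma_0$ unbounded. Thus $\Gamma_0'$ increases strictly from $0$ in the first zone, is at least $2p$ in the second, and decreases strictly to $0$ in the third. This proves \ref{P1} with $a>\eta$, and hence \ref{P2}. Finally, the second zone lies in $(\sigma,0)$ and $\Gamma_0'-p\geq\Gamma_0'/2$ there. So the integral in \ref{P3} is at least $(\eta-\ue)/2\geq L(c)$.
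\end{proof}

Condition \eqref{Eq:Small} is not used again: the rest of the proof relies only on \ref{P1}--\ref{P3}.

\subsection{Joining the two trajectories}

By \ref{P2}, a solution of \eqref{Eq:Free} has $u''<0$ at every point where $u\in[a,1]$ and $u'=p$. Therefore:
\begin{equation}\label{Eq:Rule}
\begin{minipage}{0.8\textwidth}
\emph{On an interval where a solution $u$ of \eqref{Eq:Free} stays in $[a,1]$, the slope $u'$ takes the value $p$ at most once, and crosses it downwards.}
\end{minipage}
\end{equation}

Follow $\Gamma_1$ backwards from $+\infty$. We have $(\Gamma_1')^2>2(F(1)-F(\Gamma_1))$ by \eqref{Eq:Energy}, and $F<F(1)$ on $[0,1)$. So $\Gamma_1'$ remains positive and $\Gamma_1$ reaches the level $a$. At that point \eqref{Eq:Energy} gives $(\Gamma_1')^2>-2F(a)>p^2$. Since $\Gamma_1'(+\infty)=0$, the slope $\Gamma_1'$ equals $p$ at a later point, at some level $b\in(a,1)$. By \eqref{Eq:Rule}, $\Gamma_1'<p$ afterwards. Translate $\Gamma_1$ so that this point is $s_1:=(b-a)/p$, and set
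\begin{equation}\label{Eq:Profile}
\Th(s):=\begin{cases}\Gamma_0(s)&\text{if }s\leq0,\\ a+ps&\text{if }0\leq s\leq s_1,\\ \Gamma_1(s)&\text{if }s\geq s_1,\end{cases}
\qquad\qquad
\M:=\frac{cp+f(\Th)}{\Th}\,\mathbf 1_{[0,s_1]} .
\end{equation}
Then $\Th$ is $\mathscr C^1$, goes from $0$ to $1$ with $\Th'>0$, and solves \eqref{Eq:Wave}. The function $\M$ is bounded and, by \ref{P2}, positive on $[0,s_1]$.

\section{Optimality and uniqueness (proof of Theorem~\ref{Th:Main})}\label{Se:Proof}

\subsection{Optimality of the constant control}

Let $\ell(s):=a+ps$. The derivative $p-\Th'$ of $\ell-\Th$ is negative on $(\sigma,0)$ and positive on $(s_1,\infty)$, while $\ell=\Th$ on $[0,s_1]$. Together with \ref{P3}, this gives
\begin{equation}\label{Eq:Gap}
\ell\geq\Th\ \text{ on }[\sigma,\infty),\qquad \ell(\sigma)-\Th(\sigma)=\int_\sigma^0(\Gamma_0'-p)\geq L(c).
\end{equation}
Define
\[W(s):=\frac{\ell(\max(s,\sigma))-L(c)}{\lambda}.\]
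Take any starting point $s_0$ and any control $\alpha$. The function $w(t):=W(s(t))$ is Lipschitz, and we claim that
\begin{equation}\label{Eq:Key}
\Th(s(t))-L(\alpha(t))\leq\lambda w(t)-w'(t)\quad\text{for a.e. }t>0 .
\end{equation}
Let $t>0$ be a time at which $w$ is differentiable and $s'=\alpha-c$.
\begin{itemize}
\item If $s(t)>\sigma$, then $w'=L'(c)(\alpha-c)\leq L(\alpha)-L(c)$ by convexity. By \eqref{Eq:Gap},
\[\lambda w-w'\geq\ell(s)-L(\alpha)\geq\Th(s)-L(\alpha).\]
\item If $s(t)\leq\sigma$, then $w$ is minimal at $t$, so $w'=0$. By \eqref{Eq:Gap}, and because $\Th$ increases and $L\geq0$,
\[\lambda w-w'=\ell(\sigma)-L(c)\geq\Th(\sigma)\geq\Th(s)-L(\alpha).\]
\end{itemize}
This proves \eqref{Eq:Key}. Multiplying by $e^{-\lambda t}$ and integrating, we get $\cJ(s_0,\alpha)\leq W(s_0)$. For $s_0\in\supp(\M)=[0,s_1]$, we have $W(s_0)=(\Th(s_0)-L(c))/\lambda=\cJ(s_0,c)$. So the constant control is optimal there, and \eqref{Eq:Profile} is a monotone reversed MFG travelling wave.

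\begin{remark}
We have shown that $(\Th-L(c))/\lambda\leq\cV\leq W$ on $\R$. These two bounds are $\mathscr C^1$ near $[0,s_1]$ and agree on it. Hence $\cV'=L'(c)$ on all of $\supp(\M)$, endpoints included. This is the feedback condition $H'(\cV')=c$ of the stationary MFG system in \cite{KMR}, where $H$ is the Legendre transform of $L$.
\end{remark}

\subsection{Uniqueness}

Let $(U,\cN)$ be any monotone reversed MFG travelling wave with velocity $c$, and let $K:=\supp(\cN)$. The function $U$ solves \eqref{Eq:Free} outside $K$. By Lemma~\ref{Le:Slope}, $U$ is $\mathscr C^1$ and $U'=p$ on $K$. Also $K$ has no isolated point, since $\cN$ has no atom.

\medskip\noindent\emph{First step: $U$ starts along $\Gamma_0$.}
Near $-\infty$ we have $(U'+cU)'\geq-f(U)\geq0$. So $U'$ has a limit at $-\infty$, which is $0$ because $U$ is bounded. Hence $k:=\inf K>-\infty$ and, after a translation, $U=\Gamma_0$ on $(-\infty,k)$. As $\sup\Gamma_0<1$, $k$ is finite, and then $\Gamma_0'(k)=p$. If $\omega$ is finite, then $\Gamma_0'(\omega)=0$, and $\Gamma_0''(\omega)\neq0$ because $\Gamma_0$ is not constant. Thus $\Gamma_0'$ changes sign at $\omega$, and the monotonicity of $U$ forces $k<\omega$. In all cases $k\in I$, so $k\in\{\sigma,0\}$ by \ref{P1}.

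\medskip\noindent\emph{Second step: $k=0$.}
Suppose that $k=\sigma$. We have $U''\geq-cU'-f(U)$ as measures. The right-hand side is continuous, and equals $\Gamma_0''(\sigma)>0$ at $\sigma$. So $U'$ is strictly increasing near $\sigma$. Then $\sigma$ is isolated in $K$, a contradiction.

\medskip\noindent\emph{Third step: $K=[0,s_1]$.}
We now know that $a\leq U\leq1$ on $[0,\infty)$. A bounded component of $\R\setminus K$ would have $U'=p$ at both ends, which \eqref{Eq:Rule} forbids. So $K$ is an interval, on which $U=\ell$. Since $U\leq1$, we have $K=[0,r]$ with $r$ finite.

On $[r,\infty)$, $U$ is a non-constant solution of \eqref{Eq:Free} that increases to $1$. It is concave once $U\geq\eta$, so $U'(+\infty)=0$. Hence $U=\Gamma_1(\cdot+\tau)$ on $[r,\infty)$ for some $\tau$. Now $\Gamma_1$ has slope $p$ at $r+\tau$ and at $s_1$, and stays in $[a,1]$ to the right of each of these points. By \eqref{Eq:Rule} they coincide. Thus $\ell(r)=b$, which gives $r=s_1$ and $\tau=0$.

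Therefore $U=\Th$, and $\cN=\M$ by \eqref{Eq:Wave}. Theorem~\ref{Th:Main} is proved.\qed

\section{Small discount factors (proof of Theorem~\ref{Th:Discount})}\label{Se:Discount}

It is enough to check \ref{P1}--\ref{P3} for small $p$. Note that $\Gamma_0$ does not depend on $\lambda$.

\medskip\noindent\emph{First step: the shape of $\Gamma_0$, for any $c>0$.}
Points (i) and (iii) in the proof of Lemma~\ref{Le:Arc} do not use \eqref{Eq:Small}. In the second zone, $e^{cs}\Gamma_0''$ is strictly decreasing, by \eqref{Eq:Third} and \eqref{Hyp:f2}. As $\Gamma_0$ is bounded, $\Gamma_0''$ cannot be positive on all of $I$. So $\Gamma_0''$ has exactly one zero in $I$, at a level above $\ue$, and changes sign there. It follows that $\Gamma_0'$ increases from $0$ and then decreases to $0$ along $I$.

This gives \ref{P1} for small $p$, with $a>\ue$ and $cp+f(a)=-\Gamma_0''(0)>0$. Since $f$ increases on $[\ue,\eta]$ and is non-negative on $[\eta,1]$, \ref{P2} follows. By monotone convergence, the integral in \ref{P3} satisfies
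\[\int_I(\Gamma_0'-p)_+\ \underset{p\to0}{\longrightarrow}\ \gamma(c):=\sup_I\Gamma_{0,c}.\]

\noindent\emph{Second step: $\gamma(c)>L(c)$ when $c<c_{\max}$.}
If $\omega$ is finite, then $\Gamma_0$ has a strict local maximum there. Afterwards its energy is less than $F(\gamma(c))$, so it never returns to that level. Thus $\gamma(c)=\|\Gamma_{0,c}\|_{L^\infty(\R)}$ in all cases, and there is $d>c$ with $L(d)<\gamma(d)$.

On $I$, write $\Gamma_{0,c}'=P_c(\Gamma_{0,c})$. The function $P_c$ is positive on $(0,\gamma(c))$, tends to $0$ at both ends, and solves $(P_c^2)'=-2cP_c-2f$. The difference $P_d^2-P_c^2$ vanishes at $0$ and has a negative derivative wherever it is positive. So $P_d\leq P_c$ wherever both are defined, which forces $\gamma(d)\leq\gamma(c)$. Hence $L(c)<L(d)<\gamma(c)$, and \ref{P3} holds for small $p$.\qed

\section{Conclusion and open problems}

In both theorems, optimality comes down to \ref{P3}, which compares a gap read on the profile with the cost $L(c)$. This is a sufficient condition. In the second case of \eqref{Eq:Key} we ignored that a fisherman who stops keeps falling behind the front, and so keeps losing fish. Taking this loss into account might identify the exact set of couples $(\lambda,c)$ for which a monotone wave exists. We have not revisited the results of \cite{KMR} on strongly convex Lagrangians, non-monotone waves and coordination, nor the question of stability raised there.

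\end{document}
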